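\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\db}{\overline\partial}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The mixed $\db$-problem on a lunar domain with a corner of arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Using integral kernels with restricted support, we prove the $L^2$-estimate of Huang and Li for a smooth Hermitian metric, and for faces meeting at any angle in $[0,\pi)$. In degrees $1\le q\le n-1$, our Levi conditions are necessary and sufficient for the estimate to hold on the domain and on all its small deformations.
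\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the $\db$-equation for $(0,q)$-forms on a domain $D$ bounded by two hypersurfaces $M_0$ and $M_1$ with a common edge $E$. The face $M_0$ carries the $\db$-Dirichlet condition and $M_1$ carries the $\db$-Neumann condition. We ask when $\db$ has closed range and finite dimensional cohomology.

Catlin [Cat] introduced this problem, on thin domains, in order to extend CR structures. Huang and Li [HL] removed the thinness assumption and obtained finite dimensionality. In their theorem the faces have contact of order four along $E$, and the metric blows up at $E$ at a rate governed by a parameter $0<\lambda<\frac12$. The mixed problem was later studied by Li--Shaw [LS], Chakrabarti--Harrington [CH] and Laurent-Thi\'ebaut--Shaw [LTS] on annuli, where the faces are disjoint.

We show that the singular metric and the prescribed contact can both be dispensed with. Where the faces are tangent, to whatever order, the classical conditions $Z(n-q)$ on $\overline{M_0}$ and $Z(q)$ on $\overline{M_1}$ suffice. These are weaker than the conditions of [HL]. At a transversal corner the same statement is false, and we find the condition on $E$ that has to be added. We also prove that, for the metrics of [HL], the estimate holds exactly when $\lambda\ge0$.

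In place of the integration by parts of [Cat] and [HL], we construct a homotopy operator near $E$ that respects both boundary conditions. Several ingredients are borrowed. Partially holomorphic barriers come from the integral approach to Andreotti--Grauert theory [HeL], and interpolation between the barriers of different faces goes back to Range--Siu [RS]. Conditions on all convex combinations of the defining functions, with the corresponding families of barriers, appear in the work of Laurent-Thi\'ebaut--Leiterer [LL] on wedges without a Dirichlet face. Our proof of necessity adapts the peak forms of Andreotti--Fredricks--Nacinovich [AFN]; for smooth boundaries see H\"ormander [Ho2]. Background on the $\db$-Neumann problem is in [FK], [Ho1] and [CS].

\section{Set-up and statement of the main theorems}

Let $X$ be a complex manifold of dimension $n\ge2$ with a smooth Hermitian metric $g$, and let $0\le q\le n$. Let $D\subset\subset X$ be open. Suppose $\p D$ is the disjoint union of two relatively open faces $M_0,M_1$, along which $D$ is smoothly bounded, and a corner $E$. We call $D$ a \emph{lunar domain} if near each point of $E$ there are smooth real functions $\rho_0,\rho_1,\varphi,k$ with
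\begin{gather*}
d\rho_1\wedge d\varphi\ne0,\qquad h:=\rho_0-\rho_1=k\varphi,\qquad k>0\text{ where }\varphi>0,\\
D=\{\varphi>0,\ \rho_1<0<\rho_0\},\quad M_j=\{\varphi>0,\ \rho_j=0\},\quad E=\{\varphi=\rho_1=0\}.
\end{gather*}
Thus the faces are smooth up to $E$ and enclose an angle in $[0,\pi)$, which may vary along $E$. A point $p\in E$ is \emph{transversal} if $k(p)>0$ and \emph{tangential} if $k(p)=0$.

Write $L\psi$ for the complex Hessian of $\psi$. For a Hermitian form, let $N_\le$ and $N_\ge$ count the eigenvalues that are $\le0$ and $\ge0$. Put $\Lambda_j=L\rho_j|_{\ker\p\rho_j}$. The Levi forms of $M_0$ and $M_1$ with respect to $D$ are $-\Lambda_0$ and $\Lambda_1$. Condition $Z(q)$ asks that the Levi form have at least $n-q$ positive or at least $q+1$ negative eigenvalues.

For $p\in E$ let $H_p=\ker\p\rho_1\cap\ker\p\varphi$ be the complex tangent space of $E$. Its dimension is $n-2$ or $n-1$. Put
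\[
\rho_s=(1-s)\rho_0+s\rho_1,\qquad \mathcal L_s=L\rho_s|_{H_p},\qquad 0\le s\le1.
\]
We say that \emph{condition $W(q)$} holds at $p$ if, for every $s\in[0,1]$,
\begin{equation}\label{W}
N_\le(\mathcal L_s)\le q-2\qquad\text{or}\qquad N_\ge(\mathcal L_s)\le n-q-2 .
\end{equation}
Changing the defining functions only reparametrizes the forms $\mathcal L_s$ and multiplies them by positive numbers.

In [HL] the functions $\rho_j,\varphi$ are defined along all of $E$ and $h=\varphi^4$. We call such a domain \emph{quartic}. On it, put
\[
\theta=\p\rho_0-(\rho_0/h)\,\p h,\qquad \mu=\varphi^{4-\lambda},\qquad\lambda\in\mathbb R,
\]
and fix a smooth $(1,0)$-field $Z$ near $E$ with $Z\rho_0\ne0$. Let $g_\lambda$ be a smooth Hermitian metric on $\overline D\setminus E$ such that, near $E$,
\begin{equation}\label{metric}
g_\lambda\asymp\mu^{-1}g\ \text{ on }\ker\theta,\qquad Z\perp\ker\theta,\qquad |Z|=\mu^{-1}.
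\end{equation}
The metrics of [HL] are of this form with $0<\lambda<\frac12$. For $\lambda\le4$ we have $g_\lambda\asymp\mu^{-1}g+\mu^{-2}|\theta|^2$.

Let $\mathcal D_j$ be the space of smooth forms on $\overline D$ that vanish near $\overline{M_j}=M_j\cup E$. For $L^2$-forms $U$ and $f$, we write $U\in\Dom T$ and $TU=f$ if $(U,\db'V)=(f,V)$ for all $V\in\mathcal D_1$, where $\db'$ is the formal adjoint of $\db$. By the density lemma [CS, Lemma 4.3.2], one may equally test against the forms that vanish near $E$ and satisfy the Neumann condition on $M_1$, as in [Cat] and [HL]. We use the letter $T$ in every degree, and also write $S$ for the operator on $(0,q-1)$-forms. For $(0,q)$-forms put $Q(U,U)=\|TU\|^2+\|S^*U\|^2$.

\begin{theorem}\label{main}
Let $D$ be a lunar domain. Assume that $\overline{M_0}$ satisfies $Z(n-q)$, that $\overline{M_1}$ satisfies $Z(q)$, and that $W(q)$ holds at each transversal point of $E$. Use the smooth metric $g$ or, if $D$ is quartic, any $g_\lambda$ with $\lambda\ge0$. Then there are a compact set $F\subset D$ and a constant $C$ such that
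\begin{equation}\label{est}
\int_D|U|^2dV\le C\Big(Q(U,U)+\int_F|U|^2dV\Big),\qquad U\in\Dom T\cap\Dom S^*.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under these assumptions, $S$ and $T$ have closed range and $\ker T/\operatorname{ran}S$ has finite dimension.
\end{corollary}

The hypothesis of [HL, Theorem 2.1] is that $\overline{M_0}$ has $q+1$ positive and $M_1$ has $q+1$ negative Levi eigenvalues, or that they have $n-q+1$ negative and $n-q+1$ positive ones. On a quartic domain the two Levi forms are opposite along $E$ and no point is transversal. So that theorem is a special case of Theorem \ref{main}. The next result shows that our assumptions are sharp.

\begin{theorem}\label{sharp}
(1) Let $1\le q\le n-1$ and use the metric $g$. A lunar domain $D$ satisfies the assumptions of Theorem \ref{main} if and only if an estimate \eqref{est} holds on $\Psi(D)$ for every diffeomorphism $\Psi$ of $X$ sufficiently $C^\infty$-close to the identity.

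(2) There is a lunar domain in $\C^4$ whose closed faces satisfy the Levi conditions of [HL] for $q=3$, and on which \eqref{est} fails for the metric $g$.

(3) On a quartic domain with $E\ne\emptyset$, \eqref{est} fails for $g_\lambda$ whenever $\lambda<0$.
\end{theorem}

We record three general facts. First, \eqref{est} is equivalent to the conclusion of Corollary \ref{cor}. Indeed, given \eqref{est}, interior ellipticity and Rellich's lemma show that a bounded sequence with $Q\to0$ has a convergent subsequence, and [Ho1, \S1.1] applies. Conversely, that conclusion gives $\|U-\Pi U\|^2\le CQ(U,U)$, where $\Pi$ projects onto the finite dimensional space $\mathcal H=\ker T\cap\ker S^*$. One then takes $F$ so large that restriction to $F$ is injective on $\mathcal H$. In particular, \eqref{est} is unaffected by passing to a uniformly equivalent metric.

Second, let $T_{\min}\subset T$ be the closure of $\db|_{\mathcal D_0}$. For the metric $g$ we have $T_{\min}=T$. To see this, localize $U\in\Dom T$ near $p\in E$. Extension by zero to $\{\rho_1<0\}$ commutes with $\db$, by the definition of $T$. Translate the extension by $\epsilon e$, where $d\rho_0(e)>0$ and $d\rho_1(e)>0$ at $p$, and mollify at a much smaller scale. This gives forms in $\mathcal D_0$ that tend to $U$ in the graph norm. The same argument works along the faces. Hence, for $g_\lambda$ too, each element of $\Dom T$ that vanishes near $E$ lies in $\Dom T_{\min}$.

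Third, the \emph{dual problem} is obtained by exchanging the faces, replacing $(\rho_0,\rho_1,q)$ by $(-\rho_1,-\rho_0,n-q)$, and using forms of type $(n,\cdot)$. It satisfies the same assumptions. The conjugate linear Hodge operator $\star$ maps $\Dom T\cap\Dom S^*$ onto the space $\Dom T_{\min}\cap\Dom S_{\min}^*$ of the dual problem, and preserves $Q$. Our constructions take place in coordinate charts, so they apply to $(n,\cdot)$-forms as well.

\section{Existence of a chain of barriers near $E$}

In \S\S3--6 we assume the hypotheses of Theorem \ref{main}. Call $p\in E$ \emph{convex} if $N_\le(\Lambda_0)\le q-2$ and $N_\le(\mathcal L_s)\le q-2$ for all $s$. Call it \emph{concave} if it is convex for the dual problem, that is, if $N_\ge(\Lambda_1)\le n-q-2$ and $N_\ge(\mathcal L_s)\le n-q-2$ for all $s$.

\begin{lemma}\label{types}
$E$ is the disjoint union of the compact sets $E^+$ of convex points and $E^-$ of concave points. Both properties persist under small changes of the $2$-jets of $\rho_0,\rho_1,\varphi$.
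\end{lemma}

\begin{proof}
We have $N_\le(\mathcal L_s)\le q-2$ exactly when $L\rho_s+C|\p\rho_1|^2+C|\p\varphi|^2$ has $N_\le\le q-2$ on $\C^n$ for large $C$. This gives persistence. The two alternatives in \eqref{W} exclude each other, since $N_\le+N_\ge\ge n-2$. It remains to see that each $p\in E$ has one of the two types. The conditions on the faces read
\[
\begin{aligned}
N_\le(\Lambda_0)\le q-2\quad&\text{or}\quad N_\ge(\Lambda_0)\le n-q-1,\\
N_\le(\Lambda_1)\le q-1\quad&\text{or}\quad N_\ge(\Lambda_1)\le n-q-2.
\end{aligned}
\]

Let $p$ be transversal. By connectedness the same alternative in \eqref{W} holds for all $s$, and by duality we may take it to be the first. Then $N_\le(\Lambda_0)\le q-1$, so $N_\ge(\Lambda_0)\ge n-q$. The condition on $M_0$ now shows that $p$ is convex.

Let $p$ be tangential. As $k\ge0$ on $\{\varphi\ge0\}$, we have $dk=a_0\,d\varphi$ at $p$ with $a_0\ge0$. Hence $\Lambda_0=\Lambda_1+2a_0|\p\varphi|^2$, and each $\mathcal L_s$ is a restriction of both forms. If $p$ had neither type, then $N_\ge(\Lambda_0)\le n-q-1$ and $N_\le(\Lambda_0)\le N_\le(\Lambda_1)\le q-1$. This is impossible in dimension $n-1$.
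\end{proof}

In a coordinate chart we write $\eta=\zeta-z$ and $r=|\eta|$. We identify $w\in\C^n$ with $\sum w_jd\zeta_j$ and put $w\cdot\eta=\sum w_j\eta_j$.

\begin{proposition}\label{chain}
Let $p\in E^+$. There are a coordinate ball $B$ centered at $p$, constants $a\ge0$ and $c_0>0$, smooth functions $\psi_0=\rho_0,\psi_1,\dots,\psi_{m+1}=\rho_1$ without critical points in $\overline B$, and a smooth family of linear maps $l_t:\C^n\to\C^{q-2}$, $0\le t\le m+1$, constant for $t\ge m$, with the following property. For $|t-i|\le1$ there are smooth vectors $w_i(\zeta,z,t)$ such that, for $\zeta,z\in\overline D\cap B$:

(i) $\rho_1\le\psi_i\le\rho_0$, $w_i=\p\psi_i(\zeta)+O(r)$, $\p_tw_i=O(r)$, and $\Phi_i=w_i\cdot\eta$ satisfies
\begin{equation}\label{barrier}
3|\Phi_i|\ge\psi_i(\zeta)-\psi_i(z)+c_0r^2.
\end{equation}

(ii) For $i\le m$ and fixed $\zeta,t$, the vector $w_i$ is a polynomial in $z$ and $\overline{l_tz}$. Moreover
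\begin{equation}\label{last}
w_{m+1}=w_m-a\big(\varphi(\zeta)+\varphi(z)\big)\p\varphi(\zeta).
\end{equation}

(iii) $J_i:=|\p\psi_i\wedge\p\psi_{i+1}|\lesssim\min\big(|\p\psi_i\wedge\p\rho_1|,\ |\p\psi_{i+1}\wedge\p\rho_0|\big)$ for $0\le i\le m$.
\end{proposition}

\begin{proof}
All Hessians are taken at $p$. Put $\psi^s=\rho_s+sa\varphi^2$ and $W_s=\ker\p\rho_s(p)$, so that $L\psi^s=L\rho_s+2sa|\p\varphi|^2$. We first choose $a$ so that
\begin{equation}\label{choice}
N_\le(L\psi^s|_{W_s})\le q-2\quad(0\le s\le1),\qquad a\varphi\le k\ \text{ on }\overline D\text{ near }p.
\end{equation}

(a) If $\dim H_p=n-1$, or if $k(p)=a_0=0$, then $a=0$ works.

(b) Let $\dim H_p=n-2$ and $k(p)>0$. The first condition holds at $s=0$ for any $a$. At a given $s>0$ it holds for large $a$, because $H_p=W_s\cap\ker\p\varphi$. It is open in $s$ and monotone in $a$, so one $a$ serves for all $s$. The second condition is clear.

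(c) Let $\dim H_p=n-2$ and $k(p)=0<a_0$. Then $L\psi^s=L\rho_0-2s(a_0-a)|\p\varphi|^2$, and we take $a>0$ slightly smaller than $a_0$. The function $k-a\varphi$ is nonnegative on $\{\varphi=0\}$ and increases with $\varphi$ near $p$.

Next consider the open set of pairs $(s,l)$, with $l:\C^n\to\C^{q-2}$ linear, such that $L\psi^s>0$ on $W_s\cap\ker l$. Its fibers over $[0,1]$ are nonempty and connected. Indeed, split $W_s=W_+\oplus W_-$ into the positive and nonpositive spectral subspaces, and write $l|_{W_s}=(l_+,l_-)$. The path $(\tau l_+,l_-)$, $0\le\tau\le1$, stays in the fiber. The map $(0,l_-)$ is in the fiber exactly when $l_-$ is injective, and the injective maps form a nonempty connected set by \eqref{choice}.

Hence there is a smooth section $l(s)$, constant near $s=1$: use constant sections on short intervals, and join consecutive values by running quickly through a path in the fiber over the division point. After multiplying $l$ by a large constant, compactness gives $C,c_0,m$ with
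\begin{equation}\label{pos}
L\psi^{s'}(\eta)+|l(s)\eta|^2+C|\p\psi^{s'}(p)\cdot\eta|^2\ge2c_0r^2\qquad(|s-s'|\le1/m).
\end{equation}

Put $\psi_i=\psi^{i/m}$ for $i\le m$, and $l_t=l(\min(t/m,1))$. Then $\rho_1\le\psi_i\le\rho_0$ by \eqref{choice}. Define $w_{m+1}$ by \eqref{last}, where
\[
w[\psi]_j=\frac{\p\psi}{\p\zeta_j}(\zeta)-\frac12\sum_\nu\frac{\p^2\psi}{\p\zeta_j\p\zeta_\nu}(\zeta)\eta_\nu,\qquad
w_i=w[\psi_i]+\tfrac12\,l_t^{\mathsf T}\,\overline{l_t\eta}\quad(i\le m).
\]
For $i\le m$, Taylor's formula gives
\[
2\Re\Phi_i=\psi_i(\zeta)-\psi_i(z)+L\psi_i(\eta)+|l_t\eta|^2+o(1)r^2,
\]
where $o(1)\to0$ with the radius of $B$. Since $2\Re\p\varphi(\zeta)\cdot\eta=\varphi(\zeta)-\varphi(z)+O(r^2)$, the same formula holds for $i=m+1$ with $L\psi_m$ in place of $L\psi_{m+1}$. Also $\p\psi_{m+1}(p)=\p\psi_m(p)$, and
\[
C|\p\psi_i(p)\cdot\eta|^2\le2C|\Phi_i|^2+o(1)r^2\le|\Phi_i|+o(1)r^2.
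\]
So \eqref{pos} yields \eqref{barrier}. This proves (i) and (ii).

In case (a), all products in (iii) are constant multiples of $\p\rho_0\wedge\p\rho_1$, and (iii) is immediate. In case (b), the two products on the right are nonzero at $p$, except for $|\p\psi_m\wedge\p\rho_1|$, which equals $J_m$. In case (c),
\[
\p\psi_i=\p\rho_1+b_i\,\p\varphi+o(1)\varphi,\qquad b_i=\Big(1-\frac im\Big)(k+a_0\varphi)+\frac im\,2a\varphi\quad(i\le m),
\]
with $b_{m+1}=0$. By \eqref{choice}, $b_i-b_{i+1}\gtrsim\varphi$. Hence $|\p\psi_i\wedge\p\psi_j|\asymp|b_i-b_j|$, and (iii) follows because the $b_i$ decrease.
\end{proof}

\section{The $L^2$-estimate near the corner for a smooth metric}

We fix $p\in E^+$ and keep the notation of Proposition \ref{chain}. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\{e_i\}_{i=0}^{m+1}$ be a smooth partition of unity on $[0,m+1]$ with $\operatorname{supp}e_i\subset(i-1,i+1)$. With $c=c_0/12$, and for $\zeta\ne z$ in $\overline D\cap B$, put
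\begin{gather*}
x=\frac{\rho_0(z)}{cr^2},\qquad y=\frac{-\rho_1(\zeta)}{cr^2},\qquad\vartheta=\chi(x)\chi(y),\qquad t=(m+1)\chi(x/2),\\
\beta=\frac{\overline\eta}{r^2},\qquad\sigma_i=\frac{w_i}{\Phi_i},\qquad\gamma=\sum_ie_i(t)\sigma_i,\qquad\sigma=\vartheta\beta+(1-\vartheta)\gamma.
\end{gather*}
The vector $\gamma$ is needed only where $\min(x,y)\le2$. If $x\le2$, only $\Phi_0$ occurs in it. If $y\le2$ and $x\ge4$, only $\Phi_{m+1}$ occurs. If $y\le2$ and $x\le4$, then $\psi_i(\zeta)-\psi_i(z)\ge-6cr^2$ for every $i$. In all three cases \eqref{barrier} gives $|\Phi_i|\gtrsim r^2$ for the denominators that occur. For these, therefore,
\begin{equation}\label{di}
|\Phi_i|\asymp rd_i,\qquad d_i:=r+|\p\psi_i(\zeta)\cdot\eta|/r.
\end{equation}
Thus $\sigma$ is smooth, $\sigma\cdot\eta=1$, and $\sigma=\beta$ near the diagonal of $D\times D$.

Let $\Omega=(2\pi i)^{-n}\sigma\wedge(\db_{\zeta,z}\sigma)^{n-1}$, and let $\Omega_j$ be its part of degree $j$ in $d\overline z$. For a $(0,j)$-form $f$ with $j\ge q$ put
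\[
Kf(z)=\pm\int_{D\cap B}f(\zeta)\wedge\Omega_{j-1}(\zeta,z),
\]
with the signs of the Bochner--Martinelli--Koppelman formula.

\begin{lemma}\label{homotopy}
The kernel of $K$ is supported in $\{cr^2\le\rho_0(z)\}$. If $f\in\mathcal D_0$ has degree $j\ge q$ and compact support in $B$, then $Kf$ vanishes near $\overline{M_0}$, and $f=\db Kf+K\db f$ on $D\cap B$.
\end{lemma}

\begin{proof}
Apply $\db_z$ to the $n$ components of $\sigma$. If the resulting one-forms span a space of dimension less than $j$, then $\Omega_j=0$.

Where $x<1$ we have $\sigma=\sigma_0$ and $t=0$. The one-forms then lie in the span of the $q-2$ components of $\overline{l_0\,dz}$, so $\Omega_j=0$ for $j\ge q-1$. This gives the statements about supports.

Where $y<1$ we have $\sigma=\gamma$. We claim that one form, together with $\overline{l_t\,dz}$, suffices. For $t\le m$ this form is $\db_zt$. For $x\ge4$ it is $\db\varphi(z)$. For $t>m$ and $x<4$, \eqref{last} gives
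\[
\sigma=\alpha w_m+\alpha'\p\varphi(\zeta),\qquad\alpha=\big(1-\alpha'\p\varphi(\zeta)\cdot\eta\big)/\Phi_m
\]
with a scalar function $\alpha'$. Here $w_m$ does not depend on $t$, and the additional form is $\db_z\alpha'$. Consequently $\Omega_j=0$ for $j\ge q$ and $\zeta\in M_1$.

Finally, $\db\Omega=0$ off the diagonal because $\sigma\cdot\eta=1$. So for $z\in D\cap B$, $\Omega$ differs from the Bochner--Martinelli--Koppelman kernel by a smooth closed form. By Stokes' theorem, Koppelman's formula [CS, \S11.1] remains true for $\Omega$:
\[
f=\pm\int_{M_1}f\wedge\Omega_j+\db Kf+K\db f.
\]
We have just shown that the boundary integral vanishes.
\end{proof}

The $L^2$-bound for $K$ has to be uniform as the complex normals of the two faces become parallel. The next lemma supplies this uniformity.

\begin{lemma}\label{plane}
Let $\alpha,\alpha',\nu$ be complex linear forms on $\C^n$ with norms comparable to $1$, and suppose $0<J:=|\alpha\wedge\alpha'|\lesssim|\alpha\wedge\nu|$. Let $\Sigma$ be the intersection of the unit ball with a hyperplane $\{\Re\nu=\mathrm{const}\}$. Then
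\[
\int_\Sigma J\,|\alpha|^{-3/2}|\alpha'|^{-1/2}\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal A(u,u')$ be the area of $\Sigma\cap\{|\alpha|\le Ju,\ |\alpha'|\le Ju'\}$. We claim that
\begin{equation}\label{area}
\mathcal A\lesssim J\min(u,u')\min\big(1,\max(u,u')\big)^2,\qquad\mathcal A\lesssim Ju^2.
\end{equation}
For the first bound let $u'\le u$, say, and take unitary coordinates in which $\alpha'$ is a multiple of $v_1$ and $\alpha$ depends only on $v_1,v_2$. On our set, $|v_1|\lesssim\min(1,Ju')$ and $|v_2|\lesssim\min(1,u)$. The area of a hyperplane section of a box is at most a constant times the volume of the box divided by its shortest side. This gives the first bound.

For the second, let $\alpha$ be a multiple of $v_1$ and let $\nu$ depend only on $v_1,v_2$, with a real coefficient of $v_2$. Solving for $\Re v_2$ exhibits $\Sigma$ as a graph with area element $\lesssim|\alpha\wedge\nu|^{-1}\lesssim J^{-1}$. Our set lies over a set of measure $\lesssim(Ju)^2$.

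In each of the cases $u\le u'$ and $u'\le u$, \eqref{area} implies
\[
\mathcal A\lesssim Ju\min(1,u)^{2/3}\min(1,u')^{2/3}.
\]
The integral is therefore at most a constant times
\[
\sum_{u,u'\in2^{\mathbb Z}}J^{-1}u^{-3/2}u'^{-1/2}\mathcal A(u,u')\lesssim\Big(\sum_{u\in2^{\mathbb Z}}u^{-1/2}\min(1,u)^{2/3}\Big)^2<\infty.\qedhere
\]
\end{proof}

\begin{lemma}\label{bounded}
$K$ is bounded on $L^2(D\cap B)$.
\end{lemma}

\begin{proof}
Let $I_0$ and $I_1$ be the indicator functions of $\{1\le x\le4\}$ and $\{1\le y\le2\}$. Put
\[
G=\sum_i\frac r{d_i^2}+\sum_i\frac{J_i(\zeta)}{d_id_{i+1}},\qquad G_1=G+\sum_i\frac1{d_i}.
\]
We first prove
\begin{equation}\label{kernel}
|\Omega|\lesssim r^{1-2n}G_1\big(1+r^{-1}I_0+r^{-1}I_1\big)+r^{-1-2n}G\,I_0I_1.
\end{equation}

Near a given point at most two consecutive vectors $\sigma_i,\sigma_{i+1}$ occur in $\sigma$. Call a vector \emph{admissible} if it has the form $O(1)\sigma_i+O(1)\sigma_{i+1}+O(r^{-1})$, omitting any $\sigma_i$ that does not occur. By \eqref{di},
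\[
|\sigma_i|\lesssim\frac1{rd_i},\qquad|\sigma_i\wedge\sigma_{i+1}|\lesssim\frac{J_i+r}{r^2d_id_{i+1}}\lesssim r^{-2}G.
\]
So the determinant of $n$ admissible vectors is $O(r^{-n}G_1)$.

Treating $x,y$ as independent variables, write
\[
\db\sigma=\db^0\sigma+\db x\wedge\sigma_x+\db y\wedge\sigma_y,
\]
where $\db^0$ holds $x,y$ fixed. We have $\db^0\Phi_i=O(r)$ and $\p_t\Phi_i=O(r^2)$. Hence $\sigma$, $\sigma_x$, $\sigma_y$ and the coefficients of $r\db^0\sigma$ are admissible. The vector $\sigma_x$ vanishes unless $I_0=1$, and then $|\db x|\lesssim r^{-2}$. The same holds for $y$ and $I_1$. This accounts for all terms of $\Omega$ except those containing $\db x\wedge\db y$.

The latter contain $\sigma\wedge\sigma_x\wedge\sigma_y=O(1)\,\beta\wedge\gamma\wedge\p_t\gamma$, where
\[
\p_t\gamma=O(1)\sigma_i+O(1)\sigma_{i+1}+O(d_i^{-1}+d_{i+1}^{-1}).
\]
Expand the determinant. A term containing both $\sigma_i$ and $\sigma_{i+1}$ is $O(r^{-n}G)$. Any other nonzero term contains one of them, taken from $\gamma$, and the last summand of $\p_t\gamma$. It is $O\big(r^{1-n}(d_i^{-1}+d_{i+1}^{-1})^2\big)=O(r^{-n}G)$. This proves \eqref{kernel}.

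Since $|J_i(z)-J_i(\zeta)|\lesssim r$, we have $G\lesssim(G'G'')^{1/2}$, where
\[
G'=\sum_i\frac r{d_i^2}+\sum_i\frac{J_i(z)}{d_i^{3/2}d_{i+1}^{1/2}},\qquad
G''=\sum_i\frac r{d_i^2}+\sum_i\frac{J_i(\zeta)}{d_i^{1/2}d_{i+1}^{3/2}}.
\]
We claim that, with all integrals taken over the shell $\delta/2\le r\le\delta$,
\begin{equation}\label{schur}
\begin{aligned}
\int G'\,dV(\zeta)&\lesssim\delta^{2n},&\qquad\int I_1G'\,dV(\zeta)&\lesssim\delta^{2n+1},\\
\int G''\,dV(z)&\lesssim\delta^{2n},&\qquad\int I_0G''\,dV(z)&\lesssim\delta^{2n+1}.
\end{aligned}
\end{equation}
Fix $z$ and put $\eta=\delta v$, so that $d_i\asymp\delta+|\p\psi_i(z)\cdot v|$. Slice the unit ball by the level sets of $\Re\p\rho_1(z)\cdot v$. On each slice, the set $\{|\p\psi_i(z)\cdot v|\le u\}$ has area $O(u)$. Hence $\delta d_i^{-2}$ has bounded integral over the slice. So do the other terms of $G'$, by Lemma \ref{plane} and Proposition \ref{chain}(iii). Finally, $I_1=1$ forces $|\rho_1(\zeta)|\lesssim\delta^2$, which confines $v$ to a slab of width $O(\delta)$ made of such slices. This proves the first line of \eqref{schur}. The second follows in the same way, with $\zeta$ fixed and $\rho_0$ in place of $\rho_1$. The same slicing shows that $d_i^{-1}$ satisfies all four bounds with an additional factor $\log(1/\delta)$.

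By the Cauchy--Schwarz inequality, a kernel bounded by $(k'k'')^{1/2}$ has norm at most $(\sup_z\int k'\,dV(\zeta))^{1/2}(\sup_\zeta\int k''\,dV(z))^{1/2}$. On the shell, the first term of \eqref{kernel} therefore has norm $O(\delta^{1/2}\log(1/\delta))$, which is summable over dyadic $\delta$. The last term has norm $O(1)$. However, it maps $L^2(\{|\rho_1|\asymp\delta^2\})$ into $L^2(\{\rho_0\asymp\delta^2\})$, and each of these two families of sets has bounded overlap as $\delta$ runs through the dyadic numbers. So the sum of these pieces is bounded too.
\end{proof}

\begin{theorem}\label{corner}
For the metric $g$, the set $E$ has a neighborhood $O$ such that $\|U\|^2\le CQ(U,U)$ for all $U\in\Dom T\cap\Dom S^*$ supported in $O$.
\end{theorem}

\begin{proof}
Write $E^+=C_1\cup\dots\cup C_N$, where each $C_\nu$ is compact and lies in a ball $B_\nu$ with an operator $K_\nu$ as above. Choose $\xi_\nu\in C_c^\infty(B_\nu)$ equal to $1$ near $C_\nu$. In degrees $\ge q$ define bounded operators
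\begin{align*}
A_\nu f&=\xi_\nu K_\nu(\xi_\nu f),\\
P_\nu f&=(1-\xi_\nu^2)f-\db\xi_\nu\wedge K_\nu(\xi_\nu f)+\xi_\nu K_\nu(\db\xi_\nu\wedge f).
\end{align*}
For $f\in\mathcal D_0$, Lemma \ref{homotopy} gives $A_\nu f\in\Dom T$ and $f-P_\nu f=TA_\nu f+A_\nu Tf$. Since $T=T_{\min}$, this extends to $\Dom T$. It follows that $P_\nu$ preserves $\Dom T$ and commutes with $T$. Therefore
\begin{equation}\label{global}
f=TAf+ATf+Pf,\qquad A=\sum_\nu A_\nu P_{\nu-1}\cdots P_1,\quad P=P_N\cdots P_1.
\end{equation}

Suppose $f$ vanishes on a given neighborhood of a compact subset of $E$. By the support property in Lemma \ref{homotopy}, $K_\nu f$ vanishes on a smaller neighborhood, independent of $f$. So the range of $P_\nu$ vanishes on a fixed neighborhood of $C_\nu$. By induction, the range of $P$ vanishes on a fixed neighborhood $O^+$ of $E^+$. For $U$ supported in $O^+$, \eqref{global} gives
\begin{equation}\label{pair}
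\|U\|^2=(AU,S^*U)+(ATU,U)\le C\|U\|\,Q(U,U)^{1/2}.
\end{equation}
The dual problem gives a neighborhood $O^-$ of $E^-$ with the same estimate. Shrink the two so that their closures are disjoint, and let $O$ be their union.
\end{proof}

\section{The $L^2$-estimate near the corner for the metrics $g_\lambda$}

\begin{theorem}\label{singular}
If $D$ is quartic, Theorem \ref{corner} holds for $g_\lambda$ for every $\lambda\ge0$.
\end{theorem}

\begin{proof}
We construct a kernel adapted to $g_0$, and then deduce its bounds for $g_\lambda$.

\emph{The kernel.} Let $p\in E^+$ and put $s(\zeta)=\rho_0(\zeta)/h(\zeta)$. All the functions $\rho_s=\rho_0-sh$ have the same $2$-jet at $p$. So one map $l$ serves for all of them in \eqref{pos}, with $a=0$. Put
\begin{gather*}
w=w[\rho_0]-s(\zeta)w[h]+\tfrac12\,l^{\mathsf T}\overline{l\eta},\qquad\Phi=w\cdot\eta,\\
u=\rho_0(z)-s(\zeta)h(z),\qquad\nu=|\theta(\zeta)\cdot\eta|.
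\end{gather*}
The proof of \eqref{barrier} gives $3|\Phi|\ge c_0r^2-u$. Since $\nu\le|\Phi|+Cr^2$,
\begin{equation}\label{nu}
\nu+r^2\le C\big(|\Phi|+\max(u,0)\big).
\end{equation}
For a small $c>0$, redefine
\begin{gather*}
R^2=r^2+\frac{\nu^2}{h(\zeta)},\qquad\beta=\frac1{R^2}\Big(\overline\eta+\frac{\overline{\theta(\zeta)\cdot\eta}}{h(\zeta)}\,\theta(\zeta)\Big),\\
x=\frac{\rho_0(z)}{cR^2},\qquad y=\frac{(1-s(\zeta))h(z)}{cR^2},\qquad\vartheta=\chi(x)\chi(y),\qquad\sigma=\vartheta\beta+(1-\vartheta)\frac w\Phi.
\end{gather*}
Shrink $B$ so that $h(z)\le8h(\zeta)+Cr^4\le8h(\zeta)+cr^2/2$. We have $u\le cR^2\min(x,y)$ and $u\le h(z)$. Where $\min(x,y)\le2$, it follows that
\[
u\le2cr^2+\min\big(2c\nu^2/h(\zeta),\,8h(\zeta)\big)\le2cr^2+4\sqrt c\,\nu.
\]
For small $c$, \eqref{nu} then gives $|\Phi|\gtrsim\nu+r^2$. So $\sigma$ is well defined, and we form $\Omega$ and $K$ as before.

Where $\min(x,y)<1$ we have $\Omega_j=0$ for $j\ge q-1$, since $w$ is a polynomial in $z$ and $\overline{lz}$. Hence Lemma \ref{homotopy} holds for the new $K$. On the support of its kernel $cR^2\le h(z)$, and so, if $B$ is small,
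\begin{equation}\label{proper}
R^2\le16h(\zeta)/c,\qquad\tfrac12\le\varphi(z)/\varphi(\zeta)\le2.
\end{equation}

\emph{The bound for $g_0$.} Fix one of the points $\zeta,z$, and let $h_*,\theta_*$ be the values of $h,\theta$ there. Use affine coordinates centered at that point in which $h_*^{-1}|dz|^2+h_*^{-2}|\theta_*|^2$ is Euclidean. By \eqref{proper}, the other point stays in a ball of fixed radius, on which $g_0$ is uniformly equivalent to the Euclidean metric. Divide $\rho_0,\rho_1,h,R^2,\Phi$ and the covectors $w,\theta$ by $h_*$. This does not change $\Omega$.

A new unit vector $v$ has old length $O(h_*^{1/2})$ and satisfies $|\theta_*\cdot v|\le h_*$, while $|dh|=O(h_*^{3/4})$ in the old coordinates. Consequently the new $\rho_j,h,s,w,\theta$ have uniformly bounded derivatives up to order two, and $h$, $|d\rho_j|$, $|\theta|$ are comparable to $1$. Moreover $R^2$ is a uniformly positive Hermitian form in $\eta$ whose coefficients have bounded derivatives. With $r$ and $\nu$ now referring to the new coordinates, $\nu$ is bounded, so we still have $|\Phi|\gtrsim\nu+r^2$ where $\min(x,y)\le2$.

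The form $\db\vartheta$ occurs at most once in each term of $\Omega$. The proof of \eqref{kernel} therefore bounds the kernel of $K$ by
\[
Cr^{1-2n}d^{-1}\big(1+r^{-1}I_0+r^{-1}I_1\big),\qquad d=r+\nu/r,
\]
where $I_0$ and $I_1$ now indicate the sets $\{\rho_0(z)\asymp r^2\}$ and $\{|\rho_1(\zeta)|\asymp r^2\}$. This has uniformly bounded integral in either variable. Indeed, $d^{-1}$ has integral $O(\delta^{2n})$ over the shell $r\asymp\delta$, because $|v_1|^{-1}$ is locally integrable on $\C^n$. That handles the first term. It also handles the $\zeta$-integral of the $I_0$-term, to which boundedly many dyadic shells contribute. The $z$-integral of the $I_0$-term is $O(\delta(1+|\log\delta|))$ on each shell, by the slicing used for \eqref{schur}. The $I_1$-term is symmetric.

By Schur's test and \eqref{proper}, $K$ is bounded for the norm $(\int\varphi^b|f|_0^2\,dV_0)^{1/2}$, for every real $b$. Here subscripts indicate the metric. Smooth cutoffs have bounded differential in $g_0$, so the operator $A$ in \eqref{global}, built from the new kernels, has the same property.

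\emph{The bound for $g_\lambda$.} Put $\kappa=\varphi^{-\lambda}$, which is at least $1$ near $E$. For a $(0,j)$-form, \eqref{metric} gives
\[
\kappa^{j-n-1}|f|_0^2\,dV_0\lesssim|f|_\lambda^2\,dV_\lambda\lesssim\kappa^{j-n}|f|_0^2\,dV_0.
\]
Since $A$ lowers the degree by one,
\[
\|Af\|_\lambda^2\lesssim\int\kappa^{j-1-n}|Af|_0^2\,dV_0\lesssim\int\kappa^{j-1-n}|f|_0^2\,dV_0\lesssim\|f\|_\lambda^2,
\]
the integrals being taken over $D\cap\bigcup B_\nu$. For $(n,j)$-forms all the exponents increase by $n+1$, with the same conclusion.

\emph{The estimate.} The identity \eqref{global} holds for those $f\in\Dom T$ that vanish near $E$, and $A$ preserves this class. By \eqref{proper}, there is a neighborhood $O^+$ of $E^+$ such that $Pf=0$ whenever $f$ is supported in $O^+$; for then $Pf$ is supported in the set where the whole range of $P$ vanishes.

Let $U\in\Dom T$ be supported in $O^+$, and cut it off in smaller and smaller neighborhoods of $E$. By \eqref{proper}, this eventually leaves $AU$ and $ATU$ unchanged on the support of any given test form. Hence $AU\in\Dom S$ and $U=SAU+ATU$. If $U\in\Dom T_{\min}$, then approximation by forms in $\mathcal D_0$ and the boundedness of $A$ give $AU\in\Dom S_{\min}$. So \eqref{pair} holds near $E^+$ both for $(S,T)$ and for $(S_{\min},T_{\min})$. The second statement, applied to the dual problem, gives the estimate near $E^-$.
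\end{proof}

\section{Proof of Theorem \ref{main}}

We use the classical local estimate of Kohn and H\"ormander ([FK, Chapters II and III], [Ho1, \S3.2]). If a smooth boundary satisfies $Z(q)$ at a point, then the forms of type $(\cdot,q)$ in $\Dom\db\cap\Dom\db^*$ that are supported near that point satisfy
\[
\|U\|_{W^{1/2}}^2\le C\big(\|\db U\|^2+\|\db^*U\|^2+\|U\|^2\big).
\]
This applies along $M_1$, and to $\star U$ along $M_0$. Let $\xi$ be a smooth function vanishing near $E$. By this estimate, interior ellipticity and Rellich's lemma, the set
\[
\{\xi U:\ Q(U,U)+\|U\|^2\le1\}
\]
is relatively compact in $L^2$. Hence for each $\epsilon>0$ there is a compact $F\subset D$ with
\begin{equation}\label{tail}
\int_{D\setminus F}|\xi U|^2dV\le\epsilon\big(Q(U,U)+\|U\|^2\big).
\end{equation}

Let $O$ be given by Theorem \ref{corner} or \ref{singular}. Take $\xi_0\in C_c^\infty(O)$ equal to $1$ near $E$, and choose $\xi=1$ on $\operatorname{supp}(1-\xi_0)$. The estimate for $\xi_0U$ gives
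\[
\|U\|^2\le C\big(Q(U,U)+\|\xi U\|^2\big).
\]
Combining this with \eqref{tail} for $\epsilon=1/(2C)$ proves Theorem \ref{main}. Corollary \ref{cor} follows, as noted in \S2.\qed

\section{Proof of Theorem \ref{sharp}}

\begin{proposition}\label{fail}
Let $1\le q\le n-1$. For the metric $g$, the estimate \eqref{est} fails in each of the following cases.

(i) At some transversal point $p\in E$ with $\dim H_p=n-2$, some $\mathcal L_s$ has $q-1$ negative and $n-q-1$ positive eigenvalues.

(ii) At some $p\in M_1$, the Levi form has $q$ negative and $n-q-1$ positive eigenvalues.

(iii) At some $p\in M_0$, the Levi form has $n-q$ negative and $q-1$ positive eigenvalues.
\end{proposition}

\begin{proof}
(i) We may assume $0<s<1$. Since $\p\rho_0\wedge\p\rho_1\ne0$ at $p$, there are holomorphic coordinates $z=(z',z'',u_0,u_1)\in\C^{q-1}\times\C^{n-q-1}\times\C^2$ centered at $p$, and a holomorphic polynomial $\Theta$, with
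\[
\rho_j=\Re u_j+O(|z|^2),\qquad\rho_s=\Re\Theta-|z'|^2+|z''|^2+O(|u||z|+|z|^3).
\]
Put
\[
\psi_+=\Theta-2|z'|^2+N(u_0^2+u_1^2),\qquad\psi_-=-\Theta-2|z''|^2+N(u_0^2+u_1^2).
\]
We have $\Re(u_j^2)=2\rho_j^2-|u_j|^2+O(|z|^3)$. So for a large fixed $N$, near $p$,
\begin{equation}\label{peak}
\Re\psi_\pm\le\pm\rho_s+2N(\rho_0^2+\rho_1^2)-\tfrac12|z|^2.
\end{equation}
Take a nonzero $b\in C_c^\infty((0,1))$ with $b\ge0$, and a cutoff $\xi$ with small support, equal to $1$ near $p$. Write $d\overline z'$, $d\overline z''$, $dz$ for the products of the corresponding differentials. Set
\[
f_\tau=\xi e^{\tau\psi_+}b(\tau\rho_0)\,\db\rho_0\wedge d\overline z',\qquad
\star V_\tau=\xi e^{\tau\psi_-}b(-\tau\rho_1)\,\db\rho_1\wedge d\overline z''\wedge dz.
\]
Then $f_\tau\in\mathcal D_0$ and $V_\tau\in\mathcal D_1$ are $(0,q)$-forms. Both displayed forms are $\db$-closed where $\xi$ is constant.

On the support of $f_\tau$ we have $\rho_s\le\tau^{-1}-s|\rho_1|$, so \eqref{peak} gives $|e^{\tau\psi_+}|\lesssim e^{-\tau|z|^2/2}$. The same bound holds for $e^{\tau\psi_-}$ on the support of $V_\tau$. Thus
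\[
\|f_\tau\|+\|V_\tau\|=O(1),\qquad\|Tf_\tau\|+\|S^*V_\tau\|=O(e^{-c\tau}).
\]
In the integral $(f_\tau,V_\tau)=\int_Df_\tau\wedge\star V_\tau$, use the variables $\tau\rho_0$, $\tau\rho_1$ and $\sqrt\tau\,(z',z'',\operatorname{Im}u)$. By dominated convergence, $\tau^{n+1}(f_\tau,V_\tau)$ tends to a nonzero multiple of
\[
\Big(\int b\Big)^2\int e^{-2|z'|^2-2|z''|^2-2N|\operatorname{Im}u|^2}>0.
\]

Suppose that \eqref{est} holds. Then $S$ and $T$ have closed range, and the Hodge decomposition gives
\[
|(f,V)-(\Pi f,\Pi V)|\le C\big(\|Tf\|\,\|V\|+\|f\|\,\|S^*V\|\big).
\]
The hypothesis of (i) persists at nearby points of $E$. Carry out the construction at $1+\dim\mathcal H$ such points, with disjoint supports. The matrix $\tau^{n+1}(\Pi f_\tau^i,\Pi V_\tau^j)$ then converges to an invertible diagonal matrix. But its rank is at most $\dim\mathcal H$, a contradiction.

(ii) This is the classical obstruction; compare [Ho2]. The proof above applies with $s=1$ and $z'\in\C^q$, after deleting $u_0$, $\rho_0$ and the factor $b(\tau\rho_0)\db\rho_0$. The normalizing power becomes $\tau^{n+1/2}$. Case (iii) is dual to (ii).
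\end{proof}

\noindent{\bf Proof of Theorem \ref{sharp}(1).} By Lemma \ref{types} and compactness, the assumptions of Theorem \ref{main} persist under small deformations. This gives one implication.

Conversely, suppose $Z(q)$ fails at a point of $\overline{M_1}$. There the lowest $q$ Levi eigenvalues are $\le0$ and the others are $\ge0$. Adding an arbitrarily small Hermitian quadratic form to the defining function makes these inequalities strict. This change is induced, near the point, by a diffeomorphism close to the identity, and Proposition \ref{fail}(ii) applies at nearby points of the open face. The face $M_0$ is treated in the same way.

Suppose $W(q)$ fails at a transversal point $p$, for the parameter $s$. The lowest $q-1$ eigenvalues of $\mathcal L_s$ are $\le0$ and the highest $n-q-1$ are $\ge0$. Corresponding eigenvectors span a subspace $H'\subset H_p$ of dimension $n-2$. Add the same small Hermitian quadratic form to $\rho_0$ and $\rho_1$ to make the inequalities strict. If $H'\ne H_p$, also add $\epsilon\Re\ell$ to $\rho_1$, where $\ell$ is complex linear and $H_p\cap\ker\ell=H'$. The complex tangent space of the new corner at $p$ is then $H'$. Since $d\rho_0\wedge d\rho_1\ne0$, these changes are induced near $p$ by diffeomorphisms arbitrarily close to the identity. Proposition \ref{fail}(i) applies to the deformed domain.\qed

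\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(2).} Let $e=(0,0,0,\frac12)$, and let $\xi\in C_c^\infty(\C)$ be real and equal to $1$ near $0$. Put
\[
\rho_0=|z-e|^2-1-4|z_1|^2\xi(z_1/\epsilon),\qquad\rho_1=|z+e|^2-1-4|z_2|^2\xi(z_2/\epsilon).
\]
For small $\epsilon$ the zero sets are $C^1$-close to two transversal spheres, so $D=\{\rho_1<0<\rho_0\}$ is a lunar domain. Each $L\rho_j$ is positive on a coordinate hyperplane. Hence $\Lambda_0$ and $\Lambda_1$ have at least $2=n-q+1$ positive eigenvalues everywhere, which is the second alternative of [HL].

At $p=(0,0,\sqrt3/2,0)$ we have $H_p=\C^2\times\{0\}$ and
\[
\mathcal L_0=\operatorname{diag}(-3,1),\qquad\mathcal L_1=\operatorname{diag}(1,-3),\qquad\mathcal L_{1/2}=\operatorname{diag}(-1,-1).
\]
So Proposition \ref{fail}(i) applies with $q=3$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{sharp}(3).} We may use the equivalent metric $\mu^{-1}g+\mu^{-2}|\theta|^2$ near $E$. Put $u=\rho_0-h/2$, so that $D=\{\varphi>0,\ |u|<h/2\}$ and $\theta=\p u-u\,\p\log h$. Take $\zeta_j\in D$ tending to a point of $E$, with $u(\zeta_j)=0$. Since $\lambda<0$, we have $\mu_j:=\mu(\zeta_j)=o(h(\zeta_j))$.

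Choose a convergent sequence of affine coordinate systems $(z',z_n)$, centered at $\zeta_j$, in which $\p u(\zeta_j)=dz_n$ and $g(\zeta_j)=|dz'|^2$ on $\ker dz_n$. Substitute $(\mu_j^{1/2}z',\mu_jz_n)$ for $(z',z_n)$. Then, in $C^\infty_{\rm loc}(\C^n)$,
\[
\varphi/\varphi(\zeta_j)\to1,\qquad u/\mu_j\to u_\infty=2\Re z_n+\mathcal Q(z'),
\]
where $\mathcal Q$ is a real quadratic form. Thus the rescaled domains eventually contain any compact set, and the metrics converge to $|dz'|^2+|\p u_\infty|^2$.

For the limit metric, $\omega_i=dz_i$ $(i<n)$ and $\omega_n=\p u_\infty$ form a unitary coframe. Every $\overline\omega_i$ is $\db$-closed, and $\omega_1\wedge\dots\wedge\omega_n=dz$. Hence $\overline\omega_1\wedge\dots\wedge\overline\omega_q$ and its image under $\star$ are both $\db$-closed. Multiply this form by $\xi(z'/N,z_n/N^2)$, where $0\ne\xi\in C_c^\infty(\C^n)$. The cutoff has gradient $O(1/N)$, so the product $U$ satisfies $Q(U,U)\lesssim N^{-2}\|U\|^2$.

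For fixed $N$ and large $j$, the same inequality holds for the corresponding form on $D$. Its support is compact in $D$ and misses any given compact set $F$. For large $N$ this contradicts \eqref{est}.\qed

\begin{remark}
Since the kernels are local, the proofs also apply to forms with values in a holomorphic vector bundle on $X$. Theorem \ref{sharp}(1) does not decide whether \eqref{est} holds on an individual domain where the assumptions fail only through degenerate Levi forms, or only at complex tangencies of $E$. We make no claim about subelliptic estimates up to $E$.
\end{remark}

\end{document}
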